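\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\Drel}{\overline{\eth}_{\mathrm{rel}}}
\newcommand{\DM}{\overline{\eth}_{M}}
\newcommand{\DN}{\overline{\eth}_{N}}
\newcommand{\dom}{\mathcal{D}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A direct proof of the resolution formula for analytic Todd classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,h)$ be a compact irreducible Hermitian complex space and let $\pi:M\to X$ be a resolution. For isolated singularities, Bei--Piazza and Lott proved that the minimal $L^2$ Dolbeault operator $\Drel$ satisfies $[\Drel]=\pi_*[\DM]$ in $K_0(X)$. Their proofs rest on the computation of the $L^2$-$\db$-cohomology of $X$ and on a compactness theorem for its $\db$-Neumann operator. We give a short proof that uses neither. It comes down to one estimate, obtained from the Bochner--Kodaira identity and the Euclidean Sobolev inequality. The argument makes no use of the dimension of the singular set, so the formula, and the discreteness of the spectrum of $\Drel$, hold for arbitrary singularities.
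\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Hermitian complex space, Dolbeault operator, degenerating metrics, K-homology.

\smallskip
\noindent\textbf{Mathematics subject classification}: 32W05, 32C15, 19K33, 58J50.

\tableofcontents

\section{Introduction}

Let $M$ be a compact complex manifold with a Hermitian metric. The closure $\DM$ of $\db+\db^t$ on $(0,\bullet)$-forms is self-adjoint and has compact resolvent. It determines the \emph{analytic Todd class}
$$[\DM]\in K_0(M):=KK_0(C(M),\mathbb C),$$
which is the same for all metrics and has index $\chi(M,\mathcal O_M)$.

For a compact irreducible Hermitian complex space $(X,h)$, the metric on $\reg(X)$ is in general incomplete and a domain has to be chosen. The minimal $L^2$-$\db$ complex gives the self-adjoint operator $\Drel=\db_{\min}+\db^t_{\max}$. When $\dim(\sing(X))=0$, Bei and Piazza \cite[Th.~4.1]{BP} and, independently, Lott \cite[Prop.~5.1]{Lott} proved that
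\begin{equation}\label{main}
\pi_*[\DM]=[\Drel]\quad\text{in}\quad K_0(X)
\end{equation}
for a resolution $\pi:M\to X$. Both follow Haskell \cite{Haskell}. The exact sequence of the pair $(X,\sing(X))$ reduces \eqref{main} to two facts:
\begin{itemize}
\item $\Drel$ has compact resolvent, by the work of {\O}vrelid--Ruppenthal \cite{OR} and Bei \cite{Bei18};
\item the index of $\Drel$ is $\chi(M,\mathcal O_M)$. This is MacPherson's conjecture, proved by Pardon--Stern \cite{PS} for projective varieties and by Ruppenthal \cite{Rup} for Hermitian spaces.
\end{itemize}
The reduction is brief, and the difficulty lies in these two theorems, both of which are contained in \eqref{main}.

A different route was taken by Bei \cite{Bei25}, who proved a version of \eqref{main} for bundle-valued forms of top holomorphic degree by an explicit homotopy built from degenerating metrics on $M$. That proof also takes the finiteness of $L^2$-$\db$-cohomology as an input and assumes isolated singularities. Bei points out that a stronger convergence theorem for the degenerating family would remove the last assumption. We also mention that, according to \cite{BP}, Hilsum announced results stronger than \eqref{main} in a 2017 seminar; we have not seen them.

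\medskip
\noindent\emph{Our aim is to derive \eqref{main}, together with the two facts above, from elliptic estimates on the smooth manifold $M$ alone.}

\medskip
We join $h$ to a metric on $M$ through $g_t=\pi^*h+tg$. The only obstacle to this being a homotopy is that forms of bounded energy might concentrate on the exceptional set as $t\to0$. Proposition \ref{estimate} rules this out, as follows. Locally $g_t$ is comparable to a sum of squares $\sum|\theta_a|^2$ of \emph{holomorphic} $1$-forms. If $u$ is a $(0,q)$-form, the products $\overline u\wedge\theta_I$ of top holomorphic degree record the norm of $u$, and the Bochner--Kodaira identity bounds their $\db$. Their coefficients are then functions bounded in the ordinary Sobolev space $W^{1,2}$, uniformly in $t$, and such functions cannot concentrate.

The rest is a weak limit argument. We use no $L^2$ existence theorem, vanishing theorem or sheaf cohomology, and no exact sequence in K-homology. For resolutions that are not projective we also use Hironaka's Chow lemma. The result, Theorem \ref{thm}, is \eqref{main} with no hypothesis on $\sing(X)$.

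Several ingredients are borrowed. The homotopy by degenerating metrics is Bei's strategy \cite{Bei25}, and the mode of convergence is that of Kuwae--Shioya \cite{KS}. The comparison with the Sobolev space of $M$ for forms of top holomorphic degree, which is the case $q=\dim X$ of our estimate, is in \cite{Bei18,Bei19}. Passing from $u$ to $\overline u$ is the classical way to see that $h^{0,q}$ is a bimeromorphic invariant of K\"ahler manifolds; compare also \cite{Tak}. Monotonicity of $L^2$ norms in the metric is used as in \cite{Dem82}. What we add is the use of the products $\overline u\wedge\theta_I$ to reach every degree, uniformly in $t$.

\section{Background material}

Let $N$ be a Hermitian manifold of complex dimension $m\ge1$, with fundamental form $\omega$ and volume form $\dvol=\omega^m/m!$. A $(0,q)$-form $u$ satisfies
\begin{equation}\label{density}
|u|^2\dvol=\frac{i^{q^2}}{(m-q)!}\,\overline u\wedge u\wedge\omega^{m-q}.
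\end{equation}
Diagonalizing two metrics at a point shows that this density increases with the metric, while the pointwise norm of any form decreases.

We write $\db_{\min}$ for the closure of $\db$ on $\Omega_c^{0,\bullet}(N)$ in $L^2\Omega^{0,\bullet}(N)$. Its adjoint is $\db^t_{\max}$, the formal adjoint acting in the sense of distributions on all $u\in L^2$ with $\db^tu\in L^2$. The operator $\db_{\min}+\db^t_{\max}$, defined on the intersection of the two domains, is self-adjoint, and its two summands have orthogonal ranges \cite{BL}. If $N$ is compact it equals $\DN$, and smooth forms are a core. Removing an analytic set does not change it:

\begin{lemma}\label{removable}
If $E\subset N$ is a nowhere dense analytic subset, then $N$ and $N\setminus E$ have the same operator $\db_{\min}$, and hence the same $\db_{\min}+\db^t_{\max}$.
\end{lemma}

\begin{proof}
We must approximate $u\in\Omega_c^{0,\bullet}(N)$ in graph norm by forms supported off $E$. We may assume that $u$ is supported in a ball where $E\subset\{s=0\}$, with $s\not\equiv0$ holomorphic and $|s|<1$. The function $\varphi=-\log(-\log|s|^2)$ is plurisubharmonic, and $i\partial\db\varphi=i\partial\varphi\wedge\db\varphi$ where $s\neq0$. So $|d\varphi|^2$ is locally integrable. If $\chi$ is smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$, then $\chi(\varphi+k)u\to u$ in $W^{1,2}$ as $k\to\infty$.
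\end{proof}

In the K\"ahler case the next lemma is immediate from $\Delta_\partial=\Delta_{\db}$.

\begin{lemma}\label{BK}
If $N$ is compact, every smooth $(0,q)$-form $u$ satisfies
$\|\partial u\|\le C(\|u\|+\|\DN u\|)$,
where $C$ depends only on $m$ and on an upper bound for $|d\omega|$.
\end{lemma}

\begin{proof}
The Bochner--Kodaira identity for Hermitian metrics \cite[Ch.~VII, \S1]{Dem} reads
$$\Delta_{\db}=\Delta_\partial+[\partial,\tau^*]-[\db,\overline\tau^*],\qquad \tau=[\Lambda,\partial\omega\wedge\cdot\,],$$
with graded commutators. Here $\tau$ has order zero and type $(1,0)$, and $|\tau|\le c_m|d\omega|$. Since $\partial^tu=\tau^*u=0$ for reasons of type,
$$\|\DN u\|^2=\|\partial u\|^2+\langle\partial u,\tau u\rangle-\langle\db u,\overline\tau u\rangle-\langle\overline\tau^*u,\db^tu\rangle.$$
Now apply the Cauchy--Schwarz inequality.
\end{proof}

From now on $(X,h)$ is a compact irreducible Hermitian complex space of dimension $m\geq 1$. Thus $X$ is reduced, $\reg(X)$ is connected, and each point has a neighborhood with a holomorphic embedding $\phi$ into a polydisc of some $\mathbb C^n$ such that $h$ is the pull-back of a smooth Hermitian metric on the polydisc. Let $\omega_0$ be the fundamental form of $h$, and let $S(X)$ be the algebra of functions that are locally pull-backs under $\phi$ of smooth functions. It is dense in $C(X)$ by the Stone--Weierstrass theorem. Restricting a form to a subspace does not increase its norm, so by compactness
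\begin{equation}\label{bounded}
\sup_{\reg(X)}|d\omega_0|_h<\infty,\qquad \sup_{\reg(X)}|df|_h<\infty\quad(f\in S(X)).
\end{equation}

By a \emph{resolution} we mean any holomorphic map $\pi:M\to X$ from a compact connected complex manifold that is biholomorphic over $Y=X\setminus Z$, for some nowhere dense analytic set $Z\supset\sing(X)$. This includes the resolutions of \cite{BP}, and $X$ may be smooth. We identify $Y$ with $\pi^{-1}(Y)$. Then $h$ and $\omega_0$ extend to smooth semipositive forms on $M$, denoted by the same letters. We call $\pi$ \emph{relatively K\"ahler} if $M$ has a smooth closed real $(1,1)$-form $\Theta$ that is positive on the nonzero null vectors of $h$.

Finally we recall the standard homotopy criterion for unbounded Fredholm modules, in the form used in \cite[\S1.3]{Bei25}.

\begin{proposition}\label{homotopy}
Let $H$ be a graded separable Hilbert space with an even representation of $C(X)$, and let $T_t$, $t\in[0,1]$, be odd self-adjoint operators on $H$. Suppose that
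\begin{enumerate}
\item $(T_t+i)^{-1}$ is compact and norm continuous in $t$;
\item each $f\in S(X)$ preserves $\dom(T_t)$, and $[T_t,f]$ is bounded and strongly continuous in $t$.
\end{enumerate}
Then each $T_t$ is an unbounded Fredholm module for $C(X)$, and $[T_0]=[T_1]$ in $K_0(X)$.
\end{proposition}

Indeed, the hypotheses make $(T_t)$ an unbounded Kasparov module on the Hilbert $C[0,1]$-module $C([0,1],H)$. Its bounded transform \cite{BJ} is a homotopy between those of $T_0$ and $T_1$; see \cite[\S\S17.11, 18.5]{Bla}.

\section{Analytic K-homology classes for degenerating metrics}

Throughout this section $\pi:M\to X$ is a relatively K\"ahler resolution. The unit sphere bundle of $M$ is compact, so after multiplying $\Theta$ by a small positive constant we have $\omega_0+\Theta>0$. Let $g$ be the Hermitian metric with this fundamental form, and put
$$g_t=h+tg,\qquad \omega_t=(1+t)\omega_0+t\Theta,\qquad t\in[0,1].$$
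A subscript $t$ refers to $g_t$. Let $D_t$ be the operator $\db_{\min}+\db^t_{\max}$ of $(Y,g_t)$. By Lemma \ref{removable}, $D_0=\Drel$, and for $t>0$ the operator $D_t$ is the Dolbeault operator of the compact manifold $(M,g_t)$. Set
$$Q_t(u)=\|u\|_t^2+\|D_tu\|_t^2 .$$
Constants $C$, and those implicit in $\asymp$, are independent of $t$ and $u$.

\begin{proposition}\label{estimate}
For all $t\in(0,1]$, all $u\in\dom(D_t)$ and all Borel sets $A\subset M$,
$$\int_A|u|_t^2\dvol_t\le C\,\vol_g(A)^{\frac1{m+1}}\,Q_t(u).$$
\end{proposition}

\begin{proof}
Smooth forms are a core and $D_t^2$ preserves degrees, so we may take $u$ smooth and of type $(0,q)$. Since $\Theta$ is closed and $g_t\ge h$, we have $|d\omega_t|_t\le2|d\omega_0|_h$ on the dense set $Y$. Hence \eqref{bounded} and Lemma \ref{BK} give
\begin{equation}\label{del}
\|\partial u\|_t^2\le C\,Q_t(u).
\end{equation}

Cover $M$ by finitely many balls $B'$, each relatively compact in a coordinate ball $B$ such that the coordinates $w_1,\dots,w_m$ and a map $\phi\circ\pi=(z_1,\dots,z_n)$ are holomorphic near $\overline B$. Let $d\lambda$ be Lebesgue measure on $B$, let $|\cdot|_e$ be the Euclidean norm, and put $dw=dw_1\wedge\dots\wedge dw_m$. Consider the holomorphic $1$-forms
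$$(\theta_1,\dots,\theta_{n+m})=(dz_1,\dots,dz_n,\ \sqrt t\,dw_1,\dots,\sqrt t\,dw_m).$$
On $B$ we have $\omega_t\asymp i\sum_a\theta_a\wedge\overline\theta_a$. In particular $|\theta_a|_t\le C$, and $g_t$ is at most $C$ times the Euclidean metric.

For each increasing multi-index $I$ of length $m-q$, define a function $f_I$ on $B$ by
$$\overline u\wedge\theta_I=f_I\,dw .$$
Apply \eqref{density} to the metric $i\sum_a\theta_a\wedge\overline\theta_a$ and expand its $(m-q)$-th power. This gives
\begin{equation}\label{norm}
|u|_t^2\dvol_t\asymp\sum_I|f_I|^2\,d\lambda .
\end{equation}
The $\theta_a$ are holomorphic, so $\db f_I\wedge dw=\overline{\partial u}\wedge\theta_I$. Also $|dw|_t^2\dvol_t=2^m d\lambda$, by \eqref{density} with $q=m$. Therefore
\begin{equation}\label{derivative}
|\db f_I|_e^2\,d\lambda\le C|\db f_I|_t^2\,|dw|_t^2\dvol_t
=C|\overline{\partial u}\wedge\theta_I|_t^2\dvol_t\le C|\partial u|_t^2\dvol_t .
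\end{equation}

By \eqref{del}, \eqref{norm} and \eqref{derivative}, the Euclidean $L^2(B)$ norms of $f_I$ and $\db f_I$ are at most $CQ_t(u)^{1/2}$. A compactly supported function $F$ on $\mathbb C^m$ has $\|\partial F\|=\|\db F\|$. Taking for $F$ a cut-off of $f_I$ and using the Sobolev inequality, we get
$$\|f_I\|^2_{L^p(B')}\le C\|f_I\|^2_{W^{1,2}(B')}\le C\,Q_t(u),\qquad p=2+\tfrac2m .$$
Since $1-\frac2p=\frac1{m+1}$, H\"older's inequality and \eqref{norm} prove the claim for $A\cap B'$. Now sum over the cover.
\end{proof}

To compare the operators $D_t$ we move them to the single Hilbert space $H=L^2\Omega^{0,\bullet}(Y,h)$, graded by the parity of the degree. Let $U_t$ be the degree-preserving, $h$-positive endomorphism of $\Lambda^{0,\bullet}Y$ with $|U_tu|_0^2\dvol_0=|u|_t^2\dvol_t$. It is smooth on $[0,1]\times Y$, and it defines a unitary map $L^2\Omega^{0,\bullet}(Y,g_t)\to H$ commuting with $C(X)$. Put
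$$T_t=U_tD_tU_t^{-1},\qquad R_t=(T_t+i)^{-1}.$$

\begin{proposition}\label{resolvent}
The operators $R_t$ are compact and norm continuous in $t\in[0,1]$.
\end{proposition}

\begin{proof}
Fix $s\in[0,1]$. We first show that
\begin{equation}\label{claim}
t_j>0,\quad t_j\to s,\quad v_j\to v\ \text{weakly in }H\quad\Longrightarrow\quad R_{t_j}v_j\to R_sv\ \text{in }H.
\end{equation}
It is enough to prove this along a subsequence. Put $u_j=U_{t_j}^{-1}R_{t_j}v_j$, so that
\begin{equation}\label{equation}
(D_{t_j}+i)u_j=U_{t_j}^{-1}v_j,\qquad Q_{t_j}(u_j)=\|v_j\|^2\le C.
\end{equation}
On compact subsets of $Y$ the metrics $g_{t_j}$ converge smoothly to $g_s$. By interior elliptic estimates and Rellich's lemma, a subsequence of $u_j$ converges in $L^2_{\mathrm{loc}}(Y)$ to some $u$. By Proposition \ref{estimate}, the mass of $U_{t_j}u_j$ outside a large compact subset of $Y$ is small, uniformly in $j$. Hence $R_{t_j}v_j=U_{t_j}u_j\to U_su$ in $H$.

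It remains to identify $u$. For large $j$ we have $g_s\le2g_{t_j}$, so $\|\cdot\|_s\le C\|\cdot\|_{t_j}$ on $(0,\bullet)$-forms by \eqref{density}. Thus the $u_j$ lie in $\dom(\db_{\min})$ \emph{for the metric $g_s$}, and are bounded in its graph norm. This domain is a Hilbert space, so it contains $u$ by weak compactness. Passing to the limit in \eqref{equation} in the sense of distributions on $Y$ gives
$$\db u+\db^tu+iu=U_s^{-1}v,$$
where the formal adjoint is that of $g_s$. Every term other than $\db^tu$ is square integrable for $g_s$, so $u\in\dom(\db^t_{\max})$. Therefore $u\in\dom(D_s)$ and $U_su=R_sv$. This proves \eqref{claim}.

Now let $t_j,t_j'\to s$ be positive and let $v_j$ be unit vectors. Along any weakly convergent subsequence of $v_j$, \eqref{claim} gives $(R_{t_j}-R_{t_j'})v_j\to0$. So $R_t$ is Cauchy in norm as $t\to s$ through positive values. Its limit is $R_s$, by \eqref{claim} with constant $v_j$. Finally, $R_t$ is compact for $t>0$ because $M$ is compact, and $R_0$ is a norm limit of compact operators.
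\end{proof}

\begin{proposition}\label{kahler}
If $\pi$ is relatively K\"ahler, then $\Drel$ is an unbounded Fredholm module for $C(X)$ with compact resolvent, and $\pi_*[\DM]=[\Drel]$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{homotopy}, whose first condition is Proposition \ref{resolvent}. Let $f\in S(X)$. Then $f$ is smooth on $Y$, and $|df|_t\le|df|_h$ is bounded by \eqref{bounded}. By the Leibniz rule $f$ preserves $\dom(\db_{\min})$ and $\dom(\db^t_{\max})$, and
$$[T_t,f]=U_t\big(\db f\wedge\cdot\,-(\db\,\overline f\wedge\cdot\,)^*\big)U_t^{-1},$$
with the adjoint taken for $g_t$. This bundle endomorphism is bounded and continuous on $[0,1]\times Y$. By dominated convergence it is strongly continuous in $t$. Hence $[T_0]=[T_1]$. Here $T_0=\Drel$, and $T_1$ is unitarily equivalent to the Dolbeault operator of $(M,g_1)$ with $f\in C(X)$ acting as $f\circ\pi$. The latter represents $\pi_*[\DM]$.
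\end{proof}

\section{Resolutions and K-homology classes}

We can now treat an arbitrary resolution. The case $\dim(\sing(X))=0$ of the following theorem is \cite[Th.~4.1]{BP}.

\begin{theorem}\label{thm}
Let $(X,h)$ be a compact irreducible Hermitian complex space. Then $\Drel$ has compact resolvent and defines a class in $KK_0(C(X),\mathbb C)$. For every resolution $\pi:M\to X$,
$$\pi_*[\DM]=[\Drel].$$
\end{theorem}

The proof needs one standard geometric fact.

\begin{lemma}\label{chow}
There is a resolution $\mu:N\to M$ such that $\mu$ and $\sigma=\pi\circ\mu$ are both relatively K\"ahler, where $M$ is given any Hermitian metric.
\end{lemma}

\begin{proof}
Hironaka's Chow lemma \cite[Cor.~2]{Hir} states that a proper bimeromorphic map onto a compact reduced complex space is dominated by a finite composition of blow-ups of that space. Apply it to $\pi$, and resolve the resulting space by further blow-ups \cite{BM}. We obtain $\mu:N\to M$ with $N$ smooth and $\sigma$ a finite composition of blow-ups, hence projective. This means that there are a line bundle $L$ on $N$ and a finite open cover $\{V_a\}$ of $X$ such that each $\sigma^{-1}(V_a)$ embeds over $V_a$ in some $V_a\times\mathbb{CP}^k$, with $L$ the restriction of $\mathcal O(1)$.

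Let $e^{-\varphi_a}$ be the resulting Fubini--Study metrics on $L$, and let $\{\chi_a\}\subset S(X)$ be a partition of unity subordinate to the cover. Let $\Theta=i\partial\db\sum_a(\chi_a\circ\sigma)\varphi_a$ be the curvature form of the patched metric. On a null vector of $\sigma^*h$, the forms $d(\chi_a\circ\sigma)$ and $i\partial\db(\chi_a\circ\sigma)$ vanish. On such a vector $\Theta$ therefore agrees with $\sum_a(\chi_a\circ\sigma)\,i\partial\db\varphi_a$, which is positive if the vector is nonzero. So $\sigma$ is relatively K\"ahler. Vectors in $\ker d\mu$ are null for $\sigma^*h$, so the same $\Theta$ serves for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{kahler} applied to $\sigma$ gives the first assertion, and also $\sigma_*[\DN]=[\Drel]$. Applied to $\mu$, whose target is the smooth Hermitian space $M$, it gives $\mu_*[\DN]=[\DM]$. Hence
$$\pi_*[\DM]=\pi_*\mu_*[\DN]=\sigma_*[\DN]=[\Drel].\qedhere$$
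\end{proof}

We close with the consequences of the theorem, among them the index formula that earlier proofs took as their starting point.

\begin{corollary}
The class $\pi_*[\DM]$ is independent of the resolution, and $[\Drel]$ is independent of the Hermitian metric on $X$. The minimal $L^2$-$\db$-cohomology groups of type $(0,q)$ are finite dimensional, and
$$\sum_{q=0}^m(-1)^q\dim H^{0,q}_{2,\db_{\min}}(\reg(X),h)=\chi(M,\mathcal O_M).$$
\end{corollary}

\begin{proof}
In Theorem \ref{thm} the right side does not involve $\pi$ and the left side does not involve $h$. Since $\Drel$ has compact resolvent, its kernel is finite dimensional and isomorphic, degree by degree, to the cohomology of the minimal complex \cite{BL}. Pushing the equality of classes forward to a point gives the formula.
\end{proof}

\noindent\textbf{Remark.} The results of \cite{PS,Rup} identify the individual cohomology groups with $H^q(M,\mathcal O_M)$. That finer statement is neither used nor reproved here.

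\end{document}
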